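\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\wt}{\widetilde}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{A short proof of Lipschitz stability for a parabolic system
observed through one component}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benabdallah, Cristofol, Gaitan and Yamamoto proved Lipschitz stability for
two coupling coefficients of a $2\times2$ reaction-diffusion-convection
system, when one component is measured near a piece of the boundary and both
are known at one time. We derive their theorem from an integration by parts
and a single use of the Carleman estimate for the scalar heat equation.
The point is that the unknown coefficient of the observed equation can be read
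off from the data in the observation region. The proof needs less regularity
than the original one. An example shows that a bound on the time derivatives
of the reference solution, used but not listed in the original paper, cannot
be omitted.
\end{abstract}

\section{Introduction and notations}

This note concerns the recovery of two coefficients of a parabolic system
when \emph{only one component} is measured over time.
Let $\Omega\subset\mathbb R^n$ be a bounded connected open set of class $C^2$,
with outward unit normal $\nu$. Let $\omega\subset\Omega$ be open and let
$0<\theta<T$. We write $\Omega_T=\Omega\times(0,T)$,
$\omega_T=\omega\times(0,T)$, $\Sigma_T=\partial\Omega\times(0,T)$ and
\[
W^{2,1}_2(\omega_T)=L^2(0,T;H^2(\omega))\cap H^1(0,T;L^2(\omega)),
\]
and similarly for other cylinders. The system is
\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
\partial_tU=\Delta U+aU+bV+A\cdot\nabla U+B\cdot\nabla V+f&\mbox{in }\Omega_T,\\
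\partial_tV=\Delta V+cU+dV+C\cdot\nabla U+D\cdot\nabla V+g&\mbox{in }\Omega_T,\\
U=h_1,\quad V=h_2&\mbox{on }\Sigma_T,
\end{array}\right.
\end{equation}
where the real functions $a,b,c,d$ and the vector fields $A,B,C,D$ depend on
$x$ only. Let $(U,V)$ be a solution. Let $(\wt U,\wt V)$ be a solution of the
same system with $\wt b,\wt c$ in place of $b,c$. Solutions are taken in the
weak sense, with components in
$C([0,T];L^2(\Omega))\cap L^2(0,T;H^1(\Omega))$, and their initial values are
arbitrary. We fix constants $M,\delta_0>0$.

\begin{assumption}\label{ass}
\ \\
(a) The $L^\infty(\Omega)$-norms of $a,b,\wt b,c,\wt c,d,A,B,C,D$ are at most
$M$, and $B\in C^1(\overline\omega)^n$.\\
(b) There is a point $x_0\in\partial\Omega$ such that
$B(x_0)\cdot\nu(x_0)\ne0$ and $\omega$ contains all points of $\Omega$ close
enough to $x_0$.\\
(c) $|\wt U(\cdot,\theta)|\ge\delta_0$ and
$|\wt V(\cdot,\theta)|\ge\delta_0$ in $\Omega$.\\
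(d) $\int_0^T(|\partial_t\wt U(x,t)|^2+|\partial_t\wt V(x,t)|^2)\,dt\le M^2$
for almost every $x\in\Omega$.
\end{assumption}

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold, and let
$(U,V)(\cdot,\theta)=(\wt U,\wt V)(\cdot,\theta)$ in $\Omega$. Then
\begin{equation}\label{stab}
\|b-\wt b\|_{L^2(\Omega)}+\|c-\wt c\|_{L^2(\Omega)}
\le\kappa\,\|\partial_t(U-\wt U)\|_{W^{2,1}_2(\omega_T)},
\end{equation}
where $\kappa$ depends only on $\Omega,\omega,B,T,\theta,\delta_0$ and $M$.
\end{theorem}

This is the main result of Benabdallah, Cristofol, Gaitan and Yamamoto
\cite[Theorem 1.2]{BCGY}. Their estimate has the additional term
$\|U-\wt U\|_{W^{2,1}_2(\omega_T)}$ on the right. They also require
$b,B\in C^2(\overline\omega)$, $A\in C^1(\overline\omega)$ and bounds for
$\wt U,\wt V$ in $C^3(\omega_T)$, which we do not need. On the other hand,
Assumption \ref{ass} spells out two conditions that their proof uses and their
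statement leaves implicit.

First, they ask that $\gamma=\partial\omega\cap\partial\Omega$ have nonzero
measure and that $B\cdot\nu\neq0$ on $\gamma$. In the proof of their Lemma 2.3,
$\gamma$ is an open piece of $\partial\Omega$, and this gives (b). We read the
hypothesis in the same way. Neither proof treats a nowhere dense $\gamma$.

Second, outside $\omega$ they list only a bound for $\wt U,\wt V$ in the
maximum norm. However, the third step of their proof needs
$\nabla(\partial_t\wt U/\wt U)$ and $\nabla(\partial_t\wt V/\wt V)$ to be
bounded on all of $\Omega$ for $t$ near $\theta$. Together with their listed
bounds, this makes $\partial_t\wt U$ and $\partial_t\wt V$ bounded there. Since
$(0,T)$ may be replaced by any subinterval containing $\theta$, condition (d)
is weaker than what they use. Section \ref{sec:ex} shows that the estimate,
with a uniform constant, is false under the listed bounds alone.

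The earlier work closest to ours is of two kinds.

\noindent
(i) \emph{Scalar equations.} Carleman estimates entered inverse problems with
Bukhgeim and Klibanov \cite{BK}. Imanuvilov and Yamamoto \cite{IY} obtained
Lipschitz stability for parabolic equations from the global estimate of
Fursikov and Imanuvilov \cite{FI,I}; see also the survey \cite{Y}. The last
step of our proof is their argument, in a form close to those of \cite{CGR} and
of Hu, Huang, Jin, Quan and Zhou \cite[Theorem 2.4]{HHJQZ}.

\noindent
(ii) \emph{Systems with one observed component.} For coupling of order zero,
see Cristofol, Gaitan and Ramoul \cite{CGR}, where a bound of type (d) appears,
and Cristofol, Gaitan, Ramoul and Yamamoto \cite{CGRY}. Luo, Yamamoto and Cheng
\cite{LYC} recently proved uniqueness for a source in the observed equation of
a semilinear system, from the same kind of data as here. For coupling of order
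one, the idea of treating the observed equation as a transport equation for the
hidden component, starting from the boundary, is due to \cite{BCGY}, and we
keep it. Related Carleman estimates and controllability results are given by
Benabdallah, Cristofol, Gaitan and de Teresa \cite{BCGT} and by Duprez and
Lissy \cite{DL}. We know of no later proof of Theorem \ref{main}.

The obstacle in the transport argument is that the observed equation also
contains the unknown source $(b-\wt b)\wt V$. In \cite[Section 3]{BCGY} this
source is removed by dividing by $\wt V$ and differentiating in time. The
division creates time-dependent coefficients, and hence integral terms in the
hidden component and its gradient. These are handled by a first-order Carleman
estimate, two weighted inequalities for time integrals and an interior gradient
estimate, and then a Carleman estimate for systems is applied. In
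\cite[Section 4]{BCGY} there is no division, but $b=\wt b$ is assumed in
$\omega$.

We neither remove the source nor assume that it vanishes. At $t=\theta$ the
observed equation reads $\partial_t(U-\wt U)=(b-\wt b)\wt V$, so in $\omega$
\emph{the source is part of the data}. With this remark the tools just listed
are no longer needed. We use no result of \cite{BCGY}. Apart from $L^2$
regularity for parabolic equations, we quote only the scalar Carleman estimate.

Section \ref{sec:carl} recalls that estimate and proves an inequality of
Poincar\'e type. Theorem \ref{main} is proved in Section \ref{sec:proof}.
Sections \ref{sec:ex} and \ref{sec:com}, which the proof does not use, contain
the example and two comments. Throughout, $\kappa$ is a constant that may change
from line to line and depends only on the quantities named in Theorem
\ref{main}.

\section{Carleman estimate and a first-order inequality}\label{sec:carl}

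Fix $\delta\in(0,1]$ such that the closure of $I=(\theta-\delta,\theta+\delta)$
lies in $(0,T)$, and set
\[
\rho(t)=\frac1{\delta^2-(t-\theta)^2},\qquad\mbox{so that}\qquad
\rho\ge\rho(\theta)\ge1,\quad|\rho'|\le2\rho^2\quad\mbox{on }I.
\]
The following is the standard Carleman estimate for the heat operator
(\cite{FI,I}, \cite[Theorem 4.1]{Y}), with its second large parameter fixed.

\begin{lemma}[Fursikov and Imanuvilov]\label{carl}
Let $\omega'\subset\Omega$ be a nonempty open set. There exist a function
$\alpha\in C^2(\overline\Omega)$, positive on $\overline\Omega$, and constants
$s_0\ge1$ and $\kappa_0$, all depending only on $\Omega,\omega',\delta$, with
the following property. If $s\ge s_0$, $E=e^{-2s\alpha(x)\rho(t)}$ and
$Y\in W^{2,1}_2(\Omega\times I)$ vanishes on $\partial\Omega\times I$, then
\begin{equation}\label{J}
J:=\int_{\Omega\times I}\Big(\frac{|\partial_tY|^2}{s\rho}+s\rho|\nabla Y|^2
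+(s\rho)^3|Y|^2\Big)E
\le\kappa_0\int_{\Omega\times I}|\partial_tY-\Delta Y|^2E
+\kappa_0\int_{\omega'\times I}(s\rho)^3|Y|^2E .
\end{equation}
\end{lemma}

By addition, \eqref{J} also holds for $Y$ with values in $\mathbb R^2$.

The next lemma takes the place of \cite[Lemma 2.3]{BCGY}. We prove it by the
classical multiplier method for first-order equations (see Friedrichs
\cite{F}), which needs no change of variables and no large parameter.

\begin{lemma}\label{poinc}
Under Assumption \ref{ass} (a) and (b), there is a nonempty open set
$\omega'\subset\omega$, depending only on $\Omega,\omega,B,M$, such that
\[
\|\zeta\|_{L^2(\omega')}\le\kappa\|B\cdot\nabla\zeta+b\zeta\|_{L^2(\omega')}
\qquad\mbox{for all }\zeta\in H^1_0(\Omega).
\]
\end{lemma}

\begin{proof}
Changing the sign of $(B,b)$ if necessary, we may assume that
$\beta=B(x_0)\cdot\nu(x_0)>0$. As $\Omega$ is of class $C^2$, there is $r>0$
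such that the closed ball with radius $r$ and centre $x_1=x_0+r\nu(x_0)$ meets
$\overline\Omega$ only at $x_0$. For $\varepsilon>0$ put
\[
\psi(x)=r+\varepsilon-|x-x_1|,\qquad\omega'=\{x\in\Omega;\ \psi(x)>0\}.
\]
The set $\omega'$ is nonempty and shrinks to $x_0$ as $\varepsilon\to0$, and
$0<\psi<\varepsilon$ on it. The gradient $\nabla\psi$ does not depend on
$\varepsilon$ and equals $\nu(x_0)$ at $x_0$. So we can fix $\varepsilon$ such
that $\overline{\omega'}\cap\Omega\subset\omega$ and
\[
B\cdot\nabla\psi+\psi(\dv B-2b)\ge\beta/2\quad\mbox{in }\omega'
\qquad\mbox{whenever }|b|\le M .
\]
By density we may take $\zeta\in C_0^\infty(\Omega)$. The field
$\max(\psi,0)\zeta^2B$ is then Lipschitz with compact support in $\Omega$, so
$\int_{\omega'}\dv(\psi\zeta^2B)=0$. Hence
\begin{align*}
\frac\beta2\int_{\omega'}\zeta^2
&\le\int_{\omega'}\big(B\cdot\nabla\psi+\psi(\dv B-2b)\big)\zeta^2\\
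&=-2\int_{\omega'}\psi\zeta\,(B\cdot\nabla\zeta+b\zeta)
\le2\varepsilon\|\zeta\|_{L^2(\omega')}
\|B\cdot\nabla\zeta+b\zeta\|_{L^2(\omega')}.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Set $p=b-\wt b$, $q=c-\wt c$, $S=(p\wt V,q\wt U)$ and
\[
L(u,v)=(au+bv+A\cdot\nabla u+B\cdot\nabla v,\ cu+dv+C\cdot\nabla u+D\cdot\nabla v).
\]
The difference $w=(U-\wt U,V-\wt V)$ satisfies
\begin{equation}\label{w}
\partial_tw=\Delta w+Lw+S\ \mbox{ in }\Omega_T,\qquad
w=0\ \mbox{ on }\Sigma_T,\qquad w(\cdot,\theta)=0 .
\end{equation}
We shall work with $Y=(y,z)=\partial_tw$. It belongs to
$W^{2,1}_2(\Omega\times I)^2$ and vanishes on $\partial\Omega\times I$.
Indeed, let $\chi\in C_0^\infty(0,T)$. The $L^2$ estimate for the Dirichlet
problem \cite{LSU}, applied to $\chi w$, shows that $\partial_tw$ is locally in
$L^2$ in time. By (d) we have $\partial_tS\in L^2(\Omega_T)^2$, and $L$ does not
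depend on $t$. So the same estimate bounds $\chi$ times the difference quotients
of $w$ in $t$, uniformly in $W^{2,1}_2(\Omega_T)^2$, and the claim follows.

\medskip\noindent
{\bf First Step: a closed system for $Y$.}
By this regularity, every term of the equation in \eqref{w} is continuous from
$I$ to $L^2(\Omega)^2$. Taking $t=\theta$ gives
\begin{equation}\label{theta}
y(\cdot,\theta)=p\,\wt V(\cdot,\theta),\qquad
z(\cdot,\theta)=q\,\wt U(\cdot,\theta).
\end{equation}
We differentiate \eqref{w} in $t$ and use \eqref{theta} to eliminate $p$ and $q$:
\begin{equation}\label{Y}
\partial_tY-\Delta Y=LY+\big(r_1\,y(\cdot,\theta),\ r_2\,z(\cdot,\theta)\big),
\qquad r_1=\frac{\partial_t\wt V}{\wt V(\cdot,\theta)},\quad
r_2=\frac{\partial_t\wt U}{\wt U(\cdot,\theta)} .
\end{equation}
By (c) and (d),
\begin{equation}\label{r}
\int_I\big(r_1(x,t)^2+r_2(x,t)^2\big)\,dt\le M^2/\delta_0^2
\qquad\mbox{for almost every }x\in\Omega .
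\end{equation}

\medskip\noindent
{\bf Second Step: the data control both components in $\omega'$.}
The first equation of \eqref{Y} is
\[
B\cdot\nabla z+bz=\partial_ty-\Delta y-ay-A\cdot\nabla y-r_1\,y(\cdot,\theta),
\]
and its right-hand side involves $y$ alone. By \eqref{r} and the inequality
$\|y(\cdot,\theta)\|_{L^2(\omega)}\le\kappa\|y\|_{H^1(I;L^2(\omega))}$, the norm
of that side in $L^2(\omega\times I)$ is at most
$\kappa\|y\|_{W^{2,1}_2(\omega_T)}$. We apply Lemma \ref{poinc} to $z(\cdot,t)$
for almost every $t\in I$ and obtain
\begin{equation}\label{loc}
\|Y\|_{L^2(\omega'\times I)}\le\kappa\|y\|_{W^{2,1}_2(\omega_T)} .
\end{equation}

\medskip\noindent
{\bf Third Step: from $\omega'$ to $\Omega$.}
Let $E$ and $J$ be as in Lemma \ref{carl}, for this $\omega'$ and this $Y$.
Note that $J$ is finite, since its weights are bounded. The constants $\kappa$
below do not depend on $s\ge s_0$. Put
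\[
N=\int_\Omega|Y(x,\theta)|^2E(x,\theta)\,dx .
\]
The weight $E$ vanishes at $t=\theta-\delta$, and
$|\partial_tE|\le\kappa s\rho^2E$. Since
$2s|Y||\partial_tY|\le(s\rho)^{-1}|\partial_tY|^2+s^3\rho|Y|^2$, we get
\begin{equation}\label{N}
sN=s\int_{\theta-\delta}^{\theta}\!\int_\Omega\partial_t(|Y|^2E)
\le\int_{\Omega\times I}\big(2s|Y||\partial_tY|+\kappa s^2\rho^2|Y|^2\big)E
\le\kappa J .
\end{equation}
Next, $E(x,t)\le E(x,\theta)$. So \eqref{Y}, \eqref{r} and \eqref{N} give
\[
\int_{\Omega\times I}|\partial_tY-\Delta Y|^2E
\le\kappa\int_{\Omega\times I}(|Y|^2+|\nabla Y|^2)E+\kappa N\le\frac\kappa sJ .
\]
Also $(s\rho)^3E\le\kappa$, because $\min\alpha>0$. Thus \eqref{J} and
\eqref{loc} yield
\begin{equation}\label{last}
J\le\frac\kappa sJ+\kappa\|y\|^2_{W^{2,1}_2(\omega_T)} .
\end{equation}
Fix $s\ge s_0$ so large that $\kappa/s\le1/2$. Then \eqref{theta}, (c),
\eqref{N} and \eqref{last} give
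\[
\delta_0^2\,e^{-2s\rho(\theta)\max\alpha}
\big(\|p\|^2_{L^2(\Omega)}+\|q\|^2_{L^2(\Omega)}\big)
\le N\le\kappa J\le\kappa\|y\|^2_{W^{2,1}_2(\omega_T)} .
\]
As $y=\partial_t(U-\wt U)$, this is \eqref{stab}. \qed

\section{The bound on the time derivatives cannot be removed}\label{sec:ex}

We construct smooth examples that satisfy all the conditions listed in
\cite[Assumption 1.1]{BCGY} with fixed constants, and for which the stability
constant is unbounded.

Take $\Omega=(0,\pi)$, $\omega=(0,1)$, $B=1$ and $a=b=c=\wt c=d=A=C=D=0$.
For $0<\varepsilon\le1$ put $\eta=\arctan$ and
\[
m(x)=\frac1{\varepsilon+\cos^2x},\qquad\sigma=m(x)(t-\theta),\qquad
u=\varepsilon\,\eta(\sigma)\sin x,\qquad p=\varepsilon\,m(x)\sin x .
\]
Using $m'=m^2\sin2x$, we find $\partial_tu-\partial_x^2u=pR$, where
\[
R=\eta'(\sigma)+\frac{\eta(\sigma)}m
-(4\cos^2x+2\cos2x+2k)\,\sigma\eta'(\sigma)-k\,\sigma^2\eta''(\sigma),
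\qquad k=m\sin^22x\in[0,4].
\]
The function $R$ is smooth on $\overline{\Omega_T}$ and bounded independently
of $\varepsilon$, and $R(\cdot,\theta)=1$. On $\overline\omega$ we have
$\cos x\ge\cos1>0$. Hence each derivative of $R$ and of $u/\varepsilon$ is
bounded on $\omega_T$ independently of $\varepsilon$. Now set
\[
\wt b=-p,\qquad(\wt U,\wt V)=(1,R),\qquad(U,V)=(1+u,R).
\]
These pairs solve their respective systems with the common data
$f=pR-\partial_xR$, $g=\partial_tR-\partial_x^2R$, $h_1=1$ and $h_2=R$, on which
\cite[Assumption 1.1]{BCGY} places no bound. They agree at $t=\theta$, and
$|\wt b|\le1$. So that assumption holds with $M$ and $\delta_0$ independent of
$\varepsilon$.

For $|x-\pi/2|\le\sqrt\varepsilon$ we have $\varepsilon m\ge1/2$ and
$\sin x\ge1/2$. Therefore
\[
\|b-\wt b\|_{L^2(\Omega)}\ge\tfrac14\varepsilon^{1/4},\qquad\mbox{whereas}\qquad
\|\partial_tu\|_{W^{2,1}_2(\omega_T)}+\|u\|_{W^{2,1}_2(\omega_T)}=O(\varepsilon).
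\]
Thus the constant must depend on some control of the time variation of
$(\wt U,\wt V)$ outside $\omega$, such as (d).

\section{Some comments}\label{sec:com}

\subsection{Different states at time $\theta$}
Suppose that $w(\cdot,\theta)\ne0$, and put $e=(\Delta+L)w(\cdot,\theta)$.
Then \eqref{theta} and \eqref{Y} hold with $Y(\cdot,\theta)-e$ in place of
$Y(\cdot,\theta)$. As $E\le1$, this only adds $\kappa\|e\|_{L^2(\Omega)}$ to the
right of \eqref{loc} and $\kappa\|e\|^2_{L^2(\Omega)}$ to the right of
\eqref{last}. So \eqref{stab} holds with the extra term
$\kappa\|w(\cdot,\theta)\|_{H^2(\Omega)}$.

\subsection{Coefficients known in part of the domain}
Conditions (c) and (d) are needed for $\wt V$ only where $b\ne\wt b$, and for
$\wt U$ only where $c\ne\wt c$. Elsewhere we take $r_1=0$, respectively $r_2=0$,
in \eqref{Y}, and the proof is unchanged. This is the situation of
\cite[Section 4]{BCGY}, where the coefficients are known near the boundary and
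a control is used to obtain (c) in the rest of the domain.

\end{document}
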